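\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\n}{\mathbf n}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Nonexistence on rectangular tori]{A short proof of the Chen--Lin nonexistence theorem for curvature equations on rectangular tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Lin found the sharp condition on integers $n_0,\dots,n_3\ge0$ under which
\[
\Delta u+e^u=8\pi\sum_{k=0}^3n_k\delta_{\omega_k/2}
\]
has no even solution on any rectangular torus. We give a short self-contained proof of their theorem, using neither finite-gap theory nor the spectral polynomial. The main step averages the squared modulus of a solution of Heun's equation over circles. For a single singular source we give a still shorter proof, by one contour integral.
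\end{abstract}
\maketitle

\section{Introduction}

Let $\tau=ib$ with $b>0$, let $\Lambda_\tau=\Z+\Z\tau$, and let $E_\tau=\C/\Lambda_\tau$ be the corresponding rectangular torus. Put $(\omega_0,\omega_1,\omega_2,\omega_3)=(0,1,\tau,1+\tau)$. For a nonzero vector $\n=(n_0,n_1,n_2,n_3)\in\Z_{\ge0}^4$ we study the curvature equation
\begin{equation}\label{pde}
\Delta u+e^u=8\pi\sum_{k=0}^3n_k\delta_{\omega_k/2}\quad\text{on }E_\tau .
\end{equation}
As usual, a solution is smooth away from the points $\frac{\omega_k}2$ and satisfies $u=4n_k\log|z-\frac{\omega_k}2|+O(1)$ near them. It defines a spherical metric $\frac12e^u|dz|^2$ with cone angles $2\pi(2n_k+1)$.

Lin and Wang proved that there is no solution for $\n=(1,0,0,0)$ \cite{LW}, and conjectured the same for $\n=(n,0,0,0)$ \cite{LW2}. Chen and Lin \cite{CL} obtained the conjecture from the following theorem, which is the one we reprove.

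\begin{theorem}[{\cite[Theorem 1.3]{CL}}]\label{main}
Assume that both of the conditions
\begin{align}
n_1+n_2-n_0-n_3\ge2,\qquad n_1\ge1,\quad n_2\ge1,\label{c1}\\
n_0+n_3-n_1-n_2\ge2,\qquad n_0\ge1,\quad n_3\ge1\phantom{,}\label{c2}
\end{align}
fail. Then \eqref{pde} has no even solution on any rectangular torus.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{CL}}]\label{one}
For every integer $n\ge1$, the equation $\Delta u+e^u=8\pi n\delta_0$ has no solution, even or not, on any rectangular torus.
\end{theorem}

The hypothesis of Theorem \ref{main} cannot be weakened. This follows from an earlier result of Eremenko and Gabrielov, which we shall not use.

\medskip\noindent\textbf{Theorem A} (\cite[Theorem 1.3]{EG}).
\textit{A solution of \eqref{pde} with $u(z)=u(-z)=u(\bar z)$ exists on some rectangular torus exactly when \eqref{c1} or \eqref{c2} holds.}
\medskip

Following \cite{CLW,CL}, we pass to the generalized Lam\'e equation (GLE)
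\begin{equation}\label{gle}
y''=(V(z)+E)\,y,\qquad V(z)=\sum_{k=0}^3n_k(n_k+1)\,\wp\big(z+\tfrac{\omega_k}2\big),
\end{equation}
where $\wp$ is the Weierstrass function of $\Lambda_\tau$. Theorem \ref{main} then reduces to the next statement.

\begin{theorem}[{\cite[Theorem 1.6]{CL}}]\label{nounitary}
If \eqref{c1} and \eqref{c2} both fail, there is no $E\in\C$ for which \eqref{gle} has unitary monodromy.
\end{theorem}

The proof in \cite{CL} goes through the spectral polynomial of $V$. It uses Takemura's construction and factorization of this polynomial, together with Sturm-type inductions (partly from \cite{CKLT}), to show that its zeros are real and distinct. The Gesztesy--Weikard theory of complex finite-gap potentials \cite{GW} then determines the stability sets of \eqref{gle} in the horizontal and vertical directions. We know of no other proof of Theorem \ref{main}. The real-spectrum problem is pursued in \cite{CFL} on the basis of \cite{CL}, and recent work on unitary monodromy includes \cite{CL26,CZ,CWW}.

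We keep Chen and Lin's idea of comparing the two stability sets, but we never determine them. It is enough to know that both lie in $\R$ (Theorem \ref{criterion}), and this can be proved directly. After a change of variable, a non-real point of a stability set gives, by averaging over circles, a bounded function which a first order equation forces to blow up (Lemma \ref{key}). This is the main new step. It replaces both the analysis of the spectral polynomial and the finite-gap theory, and the whole proof needs only textbook facts. We do not reprove the separate result of \cite{CL} that the zeros of that polynomial are distinct.

Section \ref{s2} contains the standard passage from \eqref{pde} to \eqref{gle}. In Section \ref{s3} we show that real stability sets exclude unitary monodromy, and in Section \ref{s4} we deduce the theorems above. The reality of the stability sets is proved in Section \ref{s5}. Section \ref{s6}, which depends only on Section \ref{s2}, gives a separate proof of Theorem \ref{one}.

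\section{From the curvature equation to unitary monodromy}\label{s2}

The material of this section is known; see \cite{CLW,CL}. We include the proofs.

Let $p\in\frac{\omega_k}2+\Lambda_\tau$ and $\zeta=z-p$. Since $V$ is even in $\zeta$, the Frobenius recursion at $p$ moves in steps of two. The exponents $-n_k$ and $n_k+1$ differ by an odd number, so no logarithm appears, and \eqref{gle} has a local basis
\begin{equation}\label{frob}
\zeta^{-n_k}\phi(\zeta^2),\qquad \zeta^{n_k+1}\psi(\zeta^2),
\end{equation}
with $\phi,\psi$ holomorphic and $\phi(0)=\psi(0)=1$. Thus all solutions are meromorphic in $\C$.

The translations $y\mapsto y(\cdot+\omega_j)$, $j=1,2$, commute and preserve the Wronskian. In the basis normalized at a fixed regular point they are given by matrices $M_j(E)\in SL(2,\C)$, entire in $E$. The monodromy is \emph{unitary} if $M_1$ and $M_2$ preserve a common positive definite Hermitian form. Define the discriminants and the \emph{stability sets} by
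\[
\Delta_j(E)=\operatorname{tr}M_j(E),\qquad S_j=\Delta_j^{-1}([-2,2]).
\]
So $E\in S_j$ means that the eigenvalues of $M_j(E)$ have modulus one. Unitary monodromy implies $E\in S_1\cap S_2$. For every $E\in S_1\cap S_2$, a common eigenvector of $M_1,M_2$ is a solution $y\not\equiv0$ with
\begin{equation}\label{floquet}
y(z+1)=\lambda_1y(z),\qquad y(z+\tau)=\lambda_2y(z),\qquad|\lambda_1|=|\lambda_2|=1 .
\end{equation}

We use three symmetries.

\emph{Translation.} Shifting $z$ by a half period preserves $S_1,S_2$ and replaces $\n$ by $(n_1,n_0,n_3,n_2)$, $(n_2,n_3,n_0,n_1)$ or $(n_3,n_2,n_1,n_0)$.

\emph{Rotation.} The function $y(\tau z)$ solves the GLE with data $-1/\tau$, $(n_0,n_2,n_1,n_3)$, $\tau^2E$. This exchanges the two directions. Translation and rotation both preserve the hypothesis of Theorem \ref{main}.

\emph{Reflection.} As the lattice is rectangular, $\overline{V(\bar z)}=V(z)$. Hence $y^*(z):=\overline{y(\bar z)}$ solves \eqref{gle} with $\bar E$ in place of $E$, and \eqref{floquet} gives
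\begin{equation}\label{star}
y^*(z+1)=\lambda_1^{-1}y^*(z),\qquad y^*(z+\tau)=\lambda_2\,y^*(z).
\end{equation}

\begin{lemma}\label{pdeode}
Let $u$ solve \eqref{pde}. If $u$ is even, or if $\n=(n,0,0,0)$, then \eqref{gle} has unitary monodromy for some $E$.
\end{lemma}

\begin{proof}
Put $I=\frac14u_z^2-\frac12u_{zz}$. From $u_{z\bar z}=-\frac14e^u$ we get $I_{\bar z}=0$ off $\frac12\Lambda_\tau$. By elliptic regularity $u-4n_k\log|\zeta|$ is smooth near $p$, so $I=n_k(n_k+1)\zeta^{-2}+O(|\zeta|^{-1})$. Thus $I-V$ is elliptic with at most simple poles. If $u$ is even, then $I-V$ is even about each $p$ and its residues vanish. If there is one source, its only possible residue vanishes by the residue theorem. In both cases $I-V$ is a constant $E$.

For a solution $y$ of \eqref{gle}, set
\[
\eta=y'+\tfrac12u_zy,\qquad \|y\|^2=8e^{-u/2}|\eta|^2+e^{u/2}|y|^2 .
\]
Then $\eta_z=\frac12u_z\eta$ and $\eta_{\bar z}=-\frac18e^uy$, so $\partial_z\|y\|^2=-e^{u/2}\eta\bar y+e^{u/2}\eta\bar y=0$. Being real, $\|y\|^2$ is constant on $\C\setminus\frac12\Lambda_\tau$. It is a positive definite Hermitian form in $y$, and it is invariant under $M_1,M_2$ because $u$ is doubly periodic.
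\end{proof}

\section{GLE with real stability sets}\label{s3}

The following criterion holds for every $\n$.

\begin{theorem}\label{criterion}
If $S_1\subset\R$ and $S_2\subset\R$, then the monodromy of \eqref{gle} is not unitary for any $E$.
\end{theorem}

\begin{proof}
Suppose it is unitary at $E_0$. Then $E_0\in S_j\ne\C$, so $\Delta_j$ is not constant. Write $\Delta_j=\Delta_j(E_0)+\xi^\nu$ with $\nu\ge1$, where $\xi$ is a holomorphic coordinate centered at $E_0$.

If $|\Delta_j(E_0)|<2$, then $2\nu$ arcs of $S_j$ issue from $E_0$. If $\Delta_j(E_0)=\pm2$, there are $\nu$ such arcs. In this case unitarity gives $M_j(E_0)=\pm\mathrm{Id}$, so $0=(\det M_j)'(E_0)=\pm\Delta_j'(E_0)$ and $\nu\ge2$. Either way there are at least two arcs, meeting only at $E_0$, and they lie in $\R$. Hence $S_1\cap S_2$ contains a real interval $J$ around $E_0$.

For $E\in J$ take $y$ as in \eqref{floquet}. Then $y$ and $y^*$ solve the same equation. If they are proportional, \eqref{star} gives $\lambda_1^2=1$. If not, their Wronskian is a nonzero constant which is multiplied by $\lambda_2^2$ under $z\mapsto z+\tau$, so $\lambda_2^2=1$. Therefore the entire function $(\Delta_1^2-4)(\Delta_2^2-4)$ vanishes on $J$, and one of the $\Delta_j$ is constant. This is a contradiction.
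\end{proof}

\section{Application to the curvature equation}\label{s4}

The hypothesis on $\n$ enters only through the next result. It is also a consequence of \cite{CL}; we prove it directly in Section \ref{s5}.

\begin{theorem}\label{real}
If \eqref{c1} and \eqref{c2} both fail, then $S_1\subset\R$ for every $\tau\in i\R_{>0}$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{main}, \ref{one} and \ref{nounitary}]
Theorem \ref{real} gives $S_1\subset\R$. Applied after rotation, it gives $\tau^2S_2\subset\R$, that is, $S_2\subset\R$. So Theorem \ref{criterion} yields Theorem \ref{nounitary}. Theorems \ref{main} and \ref{one} follow by Lemma \ref{pdeode}.
\end{proof}

\section{Reality of the stability set}\label{s5}

This section proves Theorem \ref{real}. Throughout,
\[
d:=n_1+n_2-n_0-n_3 .
\]

\subsection{Heun's equation}
The numbers $e_k=\wp(\frac{\omega_k}2)$ satisfy $e_1>e_3>e_2$. Put
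\[
t=\frac{\wp(z)-e_2}{\kappa},\qquad\kappa=\sqrt{(e_1-e_2)(e_3-e_2)} .
\]
At $z=\frac{\omega_2}2,\frac{\omega_3}2,\frac{\omega_1}2,0$ the function $t$ takes the values $0,c,a,\infty$, where $0<c<1<a$ and $ac=1$. With $P=t(t-c)(t-a)$ we have $\partial_z^2=4\kappa(P\partial_t^2+\frac12P'\partial_t)$, and $V$ is a real rational function of $t$. So \eqref{gle} is a Fuchsian equation in $t$, with exponents $-\frac{n_k}2,\frac{n_k+1}2$ at $t(\frac{\omega_k}2)$. The usual shift of exponents
\begin{equation}\label{gauge}
f=t^{n_2/2}(t-c)^{n_3/2}(t-a)^{-(n_1+1)/2}\,y
\end{equation}
turns it into Heun's equation
\begin{equation}\label{heun}
Hf:=Pf_{tt}+Rf_t+\alpha\beta\,tf=qf .
\end{equation}
Here $q-E/(4\kappa)$ is a real constant, and
\begin{gather*}
R=P\Big(\frac{\gamma}{t}+\frac{\frac12-n_3}{t-c}+\frac{\frac32+n_1}{t-a}\Big),\\
\gamma=\tfrac12-n_2,\qquad\alpha=\gamma+\tfrac d2,\qquad\beta=1+n_0-n_2+\tfrac d2 .
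\end{gather*}
The square roots in \eqref{gauge} are meromorphic functions of $z$ which at most change sign under $z\mapsto z+1$. The equivalence of \eqref{gle} and \eqref{heun} holds for all $\n\in\Z^4$.

We have $P=t^3-(a+c)t^2+t$, and the quadratic $R$ has leading coefficient $\alpha+\beta+1$ and constant term $\gamma$. Hence, with $\vartheta=t\partial_t$,
\begin{equation}\label{euler}
H=t^{-1}\vartheta(\vartheta+\gamma-1)+B(\vartheta)+t(\vartheta+\alpha)(\vartheta+\beta),
\end{equation}
where $B$ is a polynomial with real coefficients.

\subsection{Averaging over circles}
Formula \eqref{euler} is the classical three-term structure of Heun's equation. In \cite{CKLT,CL} this structure is applied to the coefficients of polynomial solutions. We apply it to circular means, which also make sense for multivalued solutions.

\begin{lemma}\label{key}
We have $S_1\subset\R$ in each of the following cases:
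\[
\textup{(i)}\ \ d=0\ \text{ and }\ n_2\le n_0;\qquad\qquad
\textup{(ii)}\ \ d\ge0\ \text{ and }\ n_2=0 .
\]
\end{lemma}

\begin{proof}
In both cases $\beta\ge1$. Suppose $E\in S_1\setminus\R$, so that $\im q\ne0$. Choose a solution $y\not\equiv0$ with $|y(z+1)|=|y(z)|$, and define $f$ by \eqref{gauge}.

\smallskip
\textbf{Step 1.} \emph{A single-valued function on the disc $|t|\le1$.}
By \eqref{frob}, $f$ is holomorphic in the strip $\Sigma=\{0<\im z<b\}$. The map $t:\Sigma/\Z\to\C\setminus[a,\infty)$ is a double cover which identifies $z$ with $\tau-z$ and is branched over $0$ and $c$. Therefore
\[
U=|f(z)|^2+|f(\tau-z)|^2
\]
is a continuous function of $t\in\C\setminus[a,\infty)$, with isolated zeros. Away from $0$ and $c$ it is locally $f_1\bar f_1+f_2\bar f_2$, where $f_1,f_2$ are holomorphic solutions of \eqref{heun}. So $HU=qU$ there, with $\partial_t$ read as the Wirtinger derivative.

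As a function of $z$, $U$ is smooth and even about each ramification point. Thus $U_z$ vanishes at these points, while $t_z$ has simple zeros there. Hence $U_t=U_z/t_z$ is bounded on $|t|\le1$, and the real function $U$ is Lipschitz on this disc.

\smallskip
\textbf{Step 2.} \emph{The averaged equation.}
For $0<r\le1$, let $\langle\,\cdot\,\rangle$ denote the mean over the circle $|t|^2=r$, and let $\theta=r\frac{d}{dr}$. In the coordinates $t=\sqrt r\,e^{i\varphi}$ we have $\vartheta=r\partial_r-\frac i2\partial_\varphi$. So $\langle\vartheta X\rangle=\theta\langle X\rangle$ whenever $X$ is smooth near the circle. Put $W=U/t$ and
\[
m=\langle U\rangle>0,\qquad h=\frac{\im\langle W\rangle}{\im q},\qquad
g=(\theta+\gamma)h=\frac{\im\langle U_t\rangle}{\im q}+(\gamma-1)h .
\]
Note that $\langle W\rangle=\langle(U-U(0))/t\rangle$. By Step 1 and dominated convergence, the functions $m,h,g$ are \emph{bounded and continuous} on $(0,1]$. They are smooth for $r\ne c^2$.

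Since $U=tW=\bar t\,\overline W$, formula \eqref{euler} turns $HU=qU$ into
\[
(\vartheta+1)(\vartheta+\gamma)W+B(\vartheta)U+|t|^2(\vartheta+\alpha)(\vartheta+\beta)\overline W=qU .
\]
Take means, then imaginary parts. The real term $B(\theta)m$ drops out, and for $r\ne c^2$ we get
\[
(\theta+1)(\theta+\gamma)h-r(\theta+\alpha)(\theta+\beta)h=m .
\]
As $\alpha=\gamma+\frac d2$, this reads
\begin{equation}\label{first}
(\theta+1)g-r(\theta+\beta)g=F,\qquad F:=m+\tfrac d2\,r\,\big(g+(\beta-\gamma)h\big).
\end{equation}
Equivalently, $\big(r(1-r)^{\beta-1}g\big)'=(1-r)^{\beta-2}F$. Since $g$ is bounded and continuous, integration gives
\begin{equation}\label{int}
r\,g(r)=(1-r)^{1-\beta}\int_0^r(1-s)^{\beta-2}F(s)\,ds,\qquad0<r<1 .
\end{equation}

\smallskip
\textbf{Step 3.} \emph{$F>0$ on $(0,1]$.}
In case (i), $F=m$. In case (ii), $\frac\tau2$ is a regular point of \eqref{gle}, so $f$ has at most a simple zero there as a function of $z$. Thus $U\ge C|t|$ near $t=0$ for some $C>0$, and $F\ge C\sqrt r-O(r)>0$ for small $r$. Suppose $F$ has a first zero $r_0\in(0,1]$. By \eqref{int}, $g\ge0$ on $(0,r_0]$. Since $\gamma=\frac12$, also
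\[
h(r_0)=r_0^{-1/2}\int_0^{r_0}s^{-1/2}g(s)\,ds\ge0 .
\]
The definition of $F$ now gives $F(r_0)\ge m(r_0)>0$, which is absurd.

\smallskip
Finally let $r\to1$ in \eqref{int}. If $\beta>1$, the integral is positive and increasing, and the factor in front tends to $+\infty$. If $\beta=1$, the integral diverges because $F(1)>0$. So $g(r)\to+\infty$, although $g$ is bounded. This contradiction proves the lemma.
\end{proof}

\subsection{The case $d=1$}
Like Chen and Lin, we reduce this case to one in which an entry of $\n$ vanishes. The tool is Takemura's generalized Darboux transformation \cite{Tak5}; see also \cite{Tak17}. In the variable $t$ it is repeated differentiation, so we can verify it directly.

\begin{lemma}\label{odd}
If $d=1$ and $1\le n_2\le n_1$, then $S_1\subset\R$.
\end{lemma}

\begin{proof}
Put $k=n_2$, so that $\alpha=1-k$. Let $E\in S_1$, let $y$ be an eigenfunction of $M_1$, define $f$ by \eqref{gauge}, and set $\tilde f=\partial_t^kf$. Differentiating \eqref{heun} $k$ times gives
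\[
P\tilde f_{tt}+(R+kP')\tilde f_t+\Big(\tbinom k2P''+kR'+\alpha\beta t\Big)\tilde f=q\tilde f,
\]
because the coefficient of $\partial_t^{k-1}f$ is $k(k-1+\alpha)(k-1+\beta)=0$. The last bracket equals $(k+1)(k+\beta)t$ plus a real constant. So this is equation \eqref{heun} for
\[
\tilde\n=(n_0-k,\ n_1+k,\ 0,\ n_3-k),
\]
whose parameters are $\tilde\alpha=k+1$ and $\tilde\beta=k+\beta$, and for some $\tilde E\in E+\R$.

Replacing a negative entry $l$ of $\tilde\n$ by $-1-l=|l|-1$ does not change the GLE. The resulting vector satisfies Lemma \ref{key}(ii), since $n_0+n_3=n_1+k-1$ gives
\[
|n_0-k|+|n_3-k|=\max\{|n_0-n_3|,\ |n_1-k-1|\}\le n_1+k .
\]
The operator $\partial_t=t_z^{-1}\partial_z$ commutes with $z\mapsto z+1$. Hence, if $\tilde f\not\equiv0$, then $\tilde E$ lies in the set $S_1$ of $\tilde\n$, and $E$ is real.

If $\tilde f\equiv0$, then $f$ is a polynomial eigenfunction of $H$ of degree less than $k$. This happens for at most $k$ values of $E$. So $S_1\setminus\R$ is finite. By the open mapping theorem $S_1=\Delta_1^{-1}([-2,2])$ has no isolated points, and thus $S_1\setminus\R$ is empty.
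\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
Of the pairs $(n_0,n_3)$ and $(n_1,n_2)$, take the one with the larger sum and select its smaller entry. If the sums are equal, select the smallest of all four entries. Translate so that the selected entry becomes $n_2$; its partner then becomes $n_1$. Now $d\ge0$ and $n_2\le n_1$, and $n_2\le n_0$ if $d=0$.

If $n_2=0$, apply Lemma \ref{key}(ii). Otherwise the failure of \eqref{c1} gives $d=0$ or $d=1$, and Lemma \ref{key}(i) or Lemma \ref{odd} applies.
\end{proof}

\section{A residue proof for one singular source}\label{s6}

For $\n=(n,0,0,0)$ one can dispense with Sections \ref{s3}--\ref{s5} and keep $E$ fixed. We combine two known observations. First, the line $\R+\frac\tau2$ is a symmetry axis free of poles; this goes back to Ince \cite{Ince}, and is used in \cite{CZ} to show that $E$ is real. Second, products of solutions of the form \eqref{frob} have no residues; this underlies the indefinite inner product of Grinevich and Novikov \cite{GN}.

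\begin{proof}[Second proof of Theorem \ref{one}]
If there is a solution, Lemma \ref{pdeode} gives an $E$ with unitary monodromy. Take $y$ as in \eqref{floquet}. By \eqref{star}, the meromorphic function $yy^*$ has period $1$. Its only possible pole in the period rectangle centered at $0$ is the origin. By \eqref{frob}, all negative powers in its Laurent series there are even, so the residue is zero. Integrating around the rectangle, we obtain
\begin{align*}
0&=\int_{-1/2}^{1/2}\Big(y(x+\tfrac\tau2)\,\overline{y(x-\tfrac\tau2)}-y(x-\tfrac\tau2)\,\overline{y(x+\tfrac\tau2)}\Big)dx\\
&=(\lambda_2-\bar\lambda_2)\int_{-1/2}^{1/2}|y(x-\tfrac\tau2)|^2\,dx .
\end{align*}
Thus $\lambda_2=\pm1$, and by rotation $\lambda_1=\pm1$. Being unitary with determinant one, each $M_j$ is $\pm\mathrm{Id}$. The solution $z^{n+1}\psi(z^2)$ of \eqref{frob} therefore extends to a nonconstant entire function with doubly periodic modulus. This contradicts Liouville's theorem.
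\end{proof}

\begin{thebibliography}{99}

\bibitem{CLW} C.-L. Chai, C.-S. Lin and C.-L. Wang; \textit{Mean field equations, hyperelliptic curves and modular forms: I}. Camb. J. Math. \textbf{3} (2015), 127--274.

\bibitem{CFL} Z. Chen, E. Fu and C.-S. Lin; \textit{A necessary and sufficient condition for the Darboux--Treibich--Verdier potential with its spectrum contained in $\R$}. arXiv:2001.11244.

\bibitem{CKLT} Z. Chen, T.-J. Kuo, C.-S. Lin and K. Takemura; \textit{Real-root property of the spectral polynomial of the Treibich--Verdier potential and related problems}. arXiv:1610.02216.

\bibitem{CL} Z. Chen and C.-S. Lin; \textit{Sharp nonexistence results for curvature equations with four singular sources on rectangular tori}. Amer. J. Math. \textbf{142} (2020), 1269--1300. Theorem numbers refer to the arXiv version of September 2017.

\bibitem{CL26} Z. Chen and C.-S. Lin; \textit{Structure of critical points of multiple Green functions on flat torus and applications}. arXiv:2610.07830.

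\bibitem{CZ} Z. Chen and S. Zhang; \textit{Exact counting of spherical metrics with one conical singularity on rectangular tori}. arXiv:2608.30174.

\bibitem{CWW} Y.-C. Chou, C.-L. Wang and P.-S. Wu; \textit{Hemisphere rigidity and moduli of unitary integral Lam\'e equations}. arXiv:2612.42250.

\bibitem{EG} A. Eremenko and A. Gabrielov; \textit{Spherical rectangles}. Arnold Math. J. \textbf{2} (2016), 463--486.

\bibitem{GW} F. Gesztesy and R. Weikard; \textit{Picard potentials and Hill's equation on a torus}. Acta Math. \textbf{176} (1996), 73--107.

\bibitem{GN} P. G. Grinevich and S. P. Novikov; \textit{Singular finite-gap operators and indefinite metrics}. Russian Math. Surveys \textbf{64} (2009), 625--650.

\bibitem{Ince} E. L. Ince; \textit{Further investigations into the periodic Lam\'e functions}. Proc. Roy. Soc. Edinburgh \textbf{60} (1940), 83--99.

\bibitem{LW} C.-S. Lin and C.-L. Wang; \textit{Elliptic functions, Green functions and the mean field equations on tori}. Ann. of Math. \textbf{172} (2010), 911--954.

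\bibitem{LW2} C.-S. Lin and C.-L. Wang; \textit{Mean field equations, hyperelliptic curves and modular forms: II}. J. \'Ec. polytech. Math. \textbf{4} (2017), 557--593.

\bibitem{Tak5} K. Takemura; \textit{The Heun equation and the Calogero--Moser--Sutherland system V: generalized Darboux transformations}. J. Nonlinear Math. Phys. \textbf{13} (2006), 584--611.

\bibitem{Tak17} K. Takemura; \textit{Integral transformation of Heun's equation and some applications}. J. Math. Soc. Japan \textbf{69} (2017), 849--891.

\end{thebibliography}
\end{document}
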